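\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{question}[definition]{Question}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\newcommand{\wtQ}{\widetilde{Q}}
\newcommand{\wtPhi}{\widetilde{\Phi}}
\newcommand{\Bl}{\mathsf{Bl}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Gr}{\mathsf{Gr}}
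\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\vd}{\mathsf{vd}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\title{Enumerativity of complete quasimaps to $\Bl_{\P^s}(\P^r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cela and Lian conjectured that general incidence loci on their space of complete quasimaps to $X=\Bl_{\P^s}(\P^r)$ meet transversely, and therefore compute the geometric Tevelev degrees of $X$. They proved this for $r=2$. We decide the conjecture for every pair $(r,s)$. It is true for the blow-up at a point, in all dimensions, genera, and curve classes. It is false, even numerically, whenever $s\ge1$. The main input for the positive result is a Brill-Noether theorem for linear series with a secant and with vanishing conditions at general points.
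\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Counting curves with a secant}

This paper is motivated by the following enumerative problem.

\begin{question}\label{q:main}
Let $(C,p_1,\ldots,p_n)$ be a general pointed curve of genus $g$, and let $x_1,\ldots,x_n\in\P^r$ be general points. How many maps $f:C\to\P^r$ of degree $d$ send each $p_i$ to $x_i$ and meet a fixed linear space $\P^s\subset\P^r$ in a divisor of degree $k$?
\end{question}

Here $0\le s\le r-2$. We regard $f$ as a map to $X=\Bl_{\P^s}(\P^r)$, in a class that we denote $\beta=(d,k)$. The expected dimension of the space of such maps is
\[
\vd=(r+1)d-(r-s-1)k-r(g-1).
\]
When $\vd=rn$, the answer to Question \ref{q:main} is the \emph{geometric Tevelev degree} $\Tev^X_{g,n,\beta}$. Its definition \cite[Definition 1.2.1]{cl} includes the hypothesis that the maps in question are finite in number and reduced; we will verify this wherever we use it.

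In genus 0, these numbers are known, as are the counts with arbitrary linear incidence conditions; see \cite{cl_interp} and the references there. For $s=0$ and large degree, they were computed in \cite{cl_fixed}. The difficulty in general is that incidence conditions have excess intersection along the boundary of the usual compactifications. For the target $\P^r$, Lian \cite{lian} removed the excess using complete collineations.

\subsection{The conjectures of Cela and Lian}

Extending this approach, Cela and Lian \cite{cl} constructed a compactification $\wtQ=\wtQ_\beta(C,X)$ of the space $\cM^\circ$ of \emph{non-degenerate} maps, those whose image spans $\P^r$. Its points are called \emph{complete quasimaps}; see \S\ref{sec:moduli}. For $p\in C$ and a subvariety $\Lambda\subset X$, let $\Inc(p,\Lambda)\subset\wtQ$ be the closure of the subscheme of $\cM^\circ$ where $f(p)\in\Lambda$. A \emph{linear space} in $X$ is the proper transform of a linear space not contained in $\P^s$.

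\begin{conjecture}[{\cite[Conjecture 1.2.3]{cl}}]\label{conj:num}
If $\vd=rn$ and $n\ge r+1$, then
\[
\Tev^X_{g,n,\beta}=\int_{\wtQ}[\Inc(p,x)]^n.
\]
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 2.7.3]{cl}}]\label{conj:trans}
For general linear spaces $\Lambda_1,\ldots,\Lambda_n\subset X$, the scheme $\bigcap_i\Inc(p_i,\Lambda_i)$ is generically smooth, pure of codimension $\sum_i\codim\Lambda_i$, and generically contained in $\cM^\circ$.
\end{conjecture}

The second conjecture implies the first. The main theorem of \cite{cl} is that both hold for $r=2$. In higher dimension, Conjecture \ref{conj:num} is proven there in the range $n>d+1$ \cite[\S6.3]{cl}. We show that \emph{each conjecture holds for $\Bl_{\P^s}(\P^r)$ if and only if $s=0$}. In the positive direction, the $\Lambda_i$ need not be linear.

\begin{theorem}\label{thm:true}
Let $X=\Bl_q(\P^r)$, where $r\ge2$, let $(C,p_1,\ldots,p_n)$ be a general pointed curve of any genus, and let $\beta=(d,k)$ with $d\ge k\ge0$. Let $\Lambda_1,\ldots,\Lambda_n$ be general $\Aut(X)$-translates of irreducible closed subvarieties not contained in the exceptional divisor. Then
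\[
\bigcap_{i=1}^n\Inc(p_i,\Lambda_i)\subset\wtQ
\]
is generically smooth and pure of codimension $\sum_i\codim\Lambda_i$, and each of its components meets $\cM^\circ$. In particular, Conjectures \ref{conj:num} and \ref{conj:trans} hold for $s=0$ and all $r$.
\end{theorem}

\begin{theorem}\label{thm:false}
Let $X=\Bl_{\P^s}(\P^r)$, where $1\le s\le r-2$, and let $x_1,\ldots,x_n\in X$ be general points.
\begin{enumerate}
\item[(a)] In any genus, if $n\ge r+2$ and $d-k\ge 2g+n+r$, then $\bigcap_i\Inc(p_i,x_i)$ has a component of codimension less than $rn$.
\item[(b)] Let $g=2$, $k=s+1$, and $n=d=r+(r-s-1)(s+1)$. Then $\vd=rn$ and $n\ge r+1$, but
\[
\Tev^X_{2,n,\beta}=(r-s)^2\binom{s+3}{2}<(r-s)^2(s+2)^2=\int_{\wtQ}[\Inc(p,x)]^n.
\]
\end{enumerate}
\end{theorem}

The first case of (b) concerns genus 2 quintics in $\P^3$ meeting a fixed line twice. The count is $24$ and the integral is $36$. The excess lies where the section defining the secant vanishes identically: for $s\ge1$, the map to $\P^r$ can lose rank there in a way that the blow-ups defining $\wtQ$ do not resolve. We leave open whether blowing up these further rank loci is enough to restore enumerativity.

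\subsection{Brill-Noether theorems}

Two inputs to the proof for $r=2$ come from the theory of Severi varieties, and are identified in \cite[\S2.7, \S5.2]{cl} as missing in higher dimension. We prove what is needed of both for $s=0$.

The first is a pointed version of Farkas's dimension theorem for linear series with secants \cite{farkas}; compare \cite[Question 5.2.2]{cl}. We show in \S\ref{sec:set} that the vanishing conditions arising at the boundary of $\wtQ$ have a special shape. At each $p_i$, an initial segment of a fixed flag vanishes, together with \emph{one} further section. Theorem \ref{thm:BN} states that such conditions are independent. Its proof starts from the degeneration to cusps of Eisenbud--Harris \cite{eh_cusp,eh_lls}, and uses Farkas's idea \cite{farkas,farkas2} of bringing the points of the secant together while few cusps follow them. To accommodate the marked points, we add a tangent space estimate for moving cusps and a dimension count for colliding $p_i$.

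The second is the generic smoothness of $\cM^\circ$, which is the case $n=0$ of Conjecture \ref{conj:trans}. It was recently shown in \cite{cl_exist} that $\cM^\circ$, if non-empty, has at least one generically smooth component. We need this for every component, and obtain it in \S\ref{sec:smooth} by Lazarsfeld's method \cite{laz}.

Theorem \ref{thm:true} is deduced in \S\ref{sec:trans}. Theorem \ref{thm:false} is proven in \S\ref{sec:false}, which depends only on \S\ref{sec:moduli}.

\subsection{Conventions}

\begin{itemize}
\item The ground field is $\C$. Projective bundles parametrize lines, and $\langle-\rangle$ is the linear span.
\item $E\subset X$ is the exceptional divisor, and $\pr:X\to\P^{r-s-1}$ is the projection.
\item The empty set has dimension $-\infty$, and counts as pure of every codimension.
\item Whenever we write $\int_{\wtQ}[\Inc(p,x)]^n$, the intersection $\bigcap_i\Inc(p_i,x_i)$ will lie in the smooth locus of $\wtQ$. The integral is then the degree of the intersection product supported on it.
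\end{itemize}

\section{Moduli spaces}\label{sec:moduli}

We recall the constructions of \cite[\S2]{cl}.

\subsection{Inclusions of linear series}\label{sec:ils}

An \emph{inclusion of linear series} (ILS) on $C$ is a tuple $(L,D,V\subset W)$. Here $L\in\Pic^d(C)$ and $D\in\Sym^k(C)$, the subspace $W\subset H^0(L)$ has dimension $r+1$, and $V$ is a subspace of dimension $r-s$ vanishing along $D$. We also view $V$ inside $H^0(L(-D))$, by means of a section $1_D$ defining $D$. The ILS form a projective scheme $G=G^{r,r-s-1}_{d,k}(C)$, a degeneracy locus of expected dimension
\begin{equation}\label{eq:expG}
g-(r+1)(g-d+r)+(r-s)(s+1)-(r-s-1)k.
\end{equation}
Every component has at least the expected dimension, also in families of curves. For general $C$, Farkas's theorem implies that equality holds \cite[Proposition 2.3.3]{cl}.

An ILS is \emph{bpf} if $V\subset H^0(L(-D))$ and $W\subset H^0(L)$ are base-point-free. Base-points are removed by two operations.
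\begin{enumerate}
\item[(T1)] If $p$ is a base-point of $V$, replace $D$ by $D+p$. This lowers \eqref{eq:expG} and $\vd$ by $r-s-1$.
\item[(T2)] If $p\in\Supp(D)$ is a base-point of $W$, replace $(L,D)$ by $(L(-p),D-p)$. This lowers \eqref{eq:expG} and $\vd$ by $2$.
\end{enumerate}

\subsection{Augmented and complete quasimaps}

An \emph{augmented quasimap} is an ILS together with sections
\[
u_0=\lambda\cdot1_D,\qquad u_1,\ldots,u_{r-s}\in V\subset H^0(L(-D)),\qquad u_{r-s+1},\ldots,u_{r+1}\in W,
\]
where $\lambda\in\C$, and the tuples $(u_1,\ldots,u_{r-s})$ and $(u_0,u_{r-s+1},\ldots,u_{r+1})$ are both non-zero. The three groups of sections are taken up to scaling by $t_1,t_2,t_1t_2$, respectively, for $(t_1,t_2)\in(\C^*)^2$. The moduli space $Q^+$ of augmented quasimaps is a tower of two projective bundles over $G$.

Let $Q^\nd\subset Q^+$ be the open set where
\[
(e_1,\ldots,e_{r+1}):=(u_0u_1,\ldots,u_0u_{r-s},u_{r-s+1},\ldots,u_{r+1})
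\]
is a basis of $W$. A point of $Q^\nd$ is thus an ILS with a basis of $W$ extending a basis of $V$, up to a common scalar. The space $\cM^\circ$ is the open subscheme of $Q^\nd$ where the ILS is bpf. For general $C$, the space $Q^+$ is pure of dimension $\vd$, and $\cM^\circ$ is dense in it \cite[Corollary 2.6.3]{cl}.

The \emph{bi-rank} of $u\in Q^+$ is the pair
\[
(r_1,r_2)=\bigl(\dim\langle u_1,\ldots,u_{r-s}\rangle,\ \dim\langle u_1,\ldots,u_{r+1}\rangle\bigr),
\]
where both spans are taken in $W$. It does not depend on $u_0$.

\begin{definition}[{\cite[Definition 2.7.1]{cl}}]
The space $\wtQ$ is obtained from $Q^+$ by successively blowing up the proper transforms of the closures of the non-open bi-rank strata, in lexicographic order of $(r_1,r_2)$.
\end{definition}

The centers are regarded as fiber bundles over $G$, so $\wtQ\to G$ is Zariski-locally trivial. The map $\wtQ\to Q^+$ is an isomorphism over $Q^\nd$. For general $p$ and linear $\Lambda$, our $\Inc(p,\Lambda)$ agrees with the proper transform used in \cite[Definition 2.7.2]{cl}, by \cite[Proposition 2.6.2]{cl}.

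\section{Set-theoretic descriptions}\label{sec:set}

From now until \S\ref{sec:false}, we take $X=\Bl_q(\P^r)$. This section concerns a single fiber of $\wtQ\to G$, and involves only linear algebra.

\subsection{Local coordinates}

Fix vector spaces $V_0\subset W_0$ of dimensions $r$ and $r+1$, and a vector $v_{r+1}\in W_0-V_0$. Let $\Phi^\nd$, $\Phi^+$, and $\wtPhi$ be the corresponding fibers of $Q^\nd$, $Q^+$, and $\wtQ$. The stabilizer $P\subset\mathrm{PGL}(W_0)$ of $V_0$ acts on all three, and acts simply transitively on $\Phi^\nd$. The following is modeled on the usual charts for complete collineations \cite{vainsencher}.

\begin{lemma}\label{lem:chart}
The variety $\wtPhi$ is smooth. Near any point, there are regular functions $\lambda_i,\mu_i,\omega_i$ for $1\le i<r$, and a matrix $A\in\mathrm{GL}_r$, a basis $v_1,\ldots,v_r$ of $V_0$, and vectors $w_i\in\langle v_i,\ldots,v_{r+1}\rangle$ for $1\le i\le r$, all varying regularly, with the following properties. Put $\lambda_0=\lambda$ and $\sigma_i=\prod_{0<j<i}\lambda_j\mu_j$. Then
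\[
A\cdot(u_1,\ldots,u_r)=(\sigma_1v_1,\ldots,\sigma_rv_r),\qquad u_{r+1}=w_1,\qquad w_i=\omega_iv_i+\mu_iw_{i+1}\quad(i<r),
\]
and, for $1\le i\le r$, the pair $(\lambda_{i-1},w_i)$ is nowhere zero.
\end{lemma}

\begin{proof}
On the space of pairs $(\phi,w)$, with $\phi$ an $m\times m$ matrix and $w\in\C^m\oplus\C$, consider the irreducible subvarieties
\[
Z_{j,j}=\{w\in\C^m,\ \rank(\phi\,|\,w)\le j\},\qquad Z_{j,j+1}=\{\rank\phi\le j\}.
\]
They are invariant under scaling $\phi$ and $w$ separately. For $m=r$ and $(\phi_1,w_1)=((u_1,\ldots,u_r),u_{r+1})$, they are the closures of the bi-rank strata of $\Phi^+$.

Suppose that we have reached coordinates $(\lambda_{i-1},\phi_i,w_i)$, where $\phi_i\neq0$ has size $r-i+1\ge2$ and $(\lambda_{i-1},w_i)\ne0$. Locally, row and column operations give $\phi_i=(1)\oplus\phi$ and $w_i=(\omega_i,w)$. The map to the space of pairs $(\phi,w)$ is smooth, and the remaining centers are the pre-images of $Z_{0,0},Z_{0,1},Z_{1,1},\ldots$. Blowing up the origin $Z_{0,0}$ and then the proper transform of $Z_{0,1}=\{\phi=0\}$ gives the smooth variety
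\[
\{(\mu_i,\lambda_i,\phi_{i+1},w_{i+1}):\phi_{i+1}\ne0,\ (\lambda_i,w_{i+1})\ne0\}/(\C^*)^2,
\]
on which $(\phi,w)=(\mu_i\lambda_i\phi_{i+1},\mu_iw_{i+1})$. The proper transforms of the later centers are given by the same rank conditions on $(\phi_{i+1},w_{i+1})$. Blowing up commutes with smooth base change, so we may continue by induction. The last center, of bi-rank $(r,r)$, is a Cartier divisor. The row operations produce the $v_i$, and the column operations produce $A$.
\end{proof}

\subsection{Limits of the evaluation map}\label{sec:graph}

After trivializations, evaluating $1_D$, $V\subset H^0(L(-D))$, and $W\subset H^0(L)$ at a point of $C$ gives a point of
\[
\A=\{(\delta,\xi,\zeta)\in\C\times V_0^\vee\times W_0^\vee:\zeta|_{V_0}=\delta\xi\}\cong\C^{r+2}.
\]
Evaluation of quasimaps is the rational map $\A\times\wtPhi\dashrightarrow X\subset\P^r\times\P^{r-1}$ given by
\[
\bigl([\lambda\delta\xi(u_1):\cdots:\lambda\delta\xi(u_r):\zeta(u_{r+1})],\ [\xi(u_1):\cdots:\xi(u_r)]\bigr).
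\]
It is a smooth morphism on $\A^\circ\times\Phi^\nd$, where $\A^\circ=\{\xi\ne0,\ \zeta\ne0\}$. Let $\Gamma\subset\A\times\wtPhi\times X$ be the closure of its graph.

\begin{proposition}\label{prop:fiber}
For every $\gamma\in\wtPhi$, there is a basis $e_1,\ldots,e_{r+1}$ of $W_0$, with $e_1,\ldots,e_r\in V_0$, with the following property. If the fiber of $\Gamma$ over $((\delta,\xi,\zeta),\gamma)$ has dimension $c\ge1$, then
\[
\xi(e_1)=\cdots=\xi(e_{c-1})=0,\quad\text{and}\quad\zeta(e_\kappa)=0\text{ for some }\kappa\ge c.
\]
\end{proposition}

\begin{proof}
Use the coordinates of Lemma \ref{lem:chart}. At $\gamma$, and for $1\le i\le r$, put $F_i=\langle v_1,\ldots,v_i\rangle$. Put $F'_i=F_{i-1}+\langle w_i\rangle$ if $w_i\ne0$, and $F'_i=F_i$ otherwise. Then $\dim F'_i=i$, and $F'_i\subset F'_{i+1}$ because $w_i\in\langle v_i,w_{i+1}\rangle$. Choose a basis of $W_0$ such that $F_i=\langle e_1,\ldots,e_i\rangle$ and each $F'_i$ is spanned by basis vectors.

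Write $\xi_l=\xi(v_l)$. If $\xi_1=\cdots=\xi_c=0$, take $\kappa=c$. Otherwise, let $i\le c$ be least with $\xi_i\ne0$. Let $X_l$ and $Y_l$ be the coordinates on $\P^r$ and $\P^{r-1}$, transformed by $A$. The equations
\[
\xi_iY_l=(\sigma_l/\sigma_i)\,\xi_lY_i\qquad(i<l\le r)
\]
have regular coefficients and hold on $\Gamma$. They confine our fiber to $\pr^{-1}(\Pi)$, where $\Pi$ is a linear space of dimension $i-1$. Hence $i=c$, and the fiber is all of $\pr^{-1}(\Pi)$. In particular, $X_1,\ldots,X_c,X_{r+1}$ are linearly independent on it.

On the graph, we have $X_l=\lambda_0\delta\sigma_l\xi_l$ for $l\le r$, and
\[
X_{r+1}=\sum_{l<c}\mu_1\cdots\mu_{l-1}\,\omega_l\,\delta\xi_l+\mu_1\cdots\mu_{c-1}\,\zeta(w_c).
\]
Therefore, the following identity holds on $\Gamma$:
\begin{equation}\label{eq:relation}
\delta\xi_c\Bigl(\lambda_0\cdots\lambda_{c-1}X_{r+1}-\sum_{l<c}\omega_l\lambda_l\cdots\lambda_{c-1}X_l\Bigr)=\zeta(w_c)X_c.
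\end{equation}
All of its coefficients must vanish at our point. If $w_c\ne0$, then $\zeta$ kills $F'_c$, because it kills $w_c$ and $F_{c-1}$.

If $w_c=0$, let $l<c$ be greatest with $w_l\ne0$, and put $l=0$ if there is no such index. By Lemma \ref{lem:chart}, we have $\lambda_l\cdots\lambda_{c-1}\ne0$, and $\omega_l\ne0$ if $l>0$. Then \eqref{eq:relation} forces $\delta=0$, and again $\zeta$ kills $F'_c\subset V_0$. In both cases, $F'_c$ contains some $e_\kappa$ with $\kappa\ge c$.
\end{proof}

\section{A pointed Brill-Noether theorem with secants}\label{sec:BN}

\subsection{Statement}

Let $1\le c\le\kappa\le r+1$. We say that $u\in Q^\nd$ \emph{has type $(c,\kappa)$ at $p$} if
\[
u_1(p)=\cdots=u_{c-1}(p)=0\ \text{ in }L(-D)|_p,\qquad e_\kappa(p)=0\ \text{ in }L|_p.
\]

\begin{theorem}\label{thm:BN}
Let $(C,p_1,\ldots,p_n)$ be general. The locus in $Q^\nd$ having type $(c_j,\kappa_j)$ at $p_j$ for every $j$ has dimension at most $\vd-\sum_jc_j$.
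\end{theorem}

We prove three successive estimates on $\P^1$, and then degenerate $C$. In this section, $N=r+1$, and the letters $x_i$ denote points of $\P^1$.

\subsection{Flags of polynomials and cusps}

Let $R_d$ be the space of polynomials in $z$ of degree at most $d$. Let $\Fl$ be the variety of flags $F_1\subset\cdots\subset F_N\subset R_d$ with $\dim F_i=i$, so $\dim\Fl=Nd-\binom N2$. The \emph{degree word} $\ba=(a_1,\ldots,a_N)$ of a flag is defined by requiring $\{a_1,\ldots,a_i\}$ to be the set of degrees of non-zero elements of $F_i$. The \emph{order word} $\bb$ is defined likewise, using orders of vanishing at $z=0$. Put
\[
\ell(\ba)=\sum_ia_i-\#\{i<j:a_i<a_j\}.
\]
The flags with degree word $\ba$ form a Schubert cell of dimension $\ell(\ba)$. Those with order word $\bb$ form an opposite Schubert cell, of codimension $\ell(\bb)$. These two cells meet transversely. We have $\ell(\ba)\le\ell(\bb)$ if $\ba\le\bb$ in the Bruhat order, that is, if
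\begin{equation}\label{eq:bruhat}
\#\{j\le i:a_j\ge c\}\le\#\{j\le i:b_j\ge c\}\quad\text{for all }i,c.
\end{equation}

A linear series $W$ on $\P^1$ has a \emph{cusp} at $x$ if its restriction map to the divisor $2x$ is not surjective. Its Wronskian then vanishes at $x$ to order at least $\dim W-1$. We call this order the \emph{weight} of $W$ at $x$.

Let $S\subset\Z_{\ge0}$ have finite complement; the elements of the complement are its \emph{gaps}. Put
\[
h_m(S)=\#\{a\in S:a+m\notin S\},\qquad\nu(S)=\sum_{m\ge1}h_m(S).
\]
Let $\Omega_S$ be the set of subspaces $\widehat W\subset\C[[t]]$ that contain a power of the maximal ideal and have $S$ as their set of vanishing orders. It is a Schubert cell of dimension $\nu(S)$. Local conditions of this kind are familiar from Wilson's adelic Grassmannian \cite{wilson}.

\begin{lemma}\label{lem:collide}
Let $W\subset R_d$ be the limit of a one-parameter family of subspaces with cusps at $\gamma$ distinct points, all tending to $x\in\C$. Then:
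\begin{enumerate}
\item[(a)] $W$ has weight at least $\gamma(\dim W-1)$ at $x$.
\item[(b)] With $t=z-x$, we have $W\subset\widehat W$ for some $\widehat W\in\Omega_S$, where $S$ has $\gamma$ gaps and $\nu(S)\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by taking the limit of the Wronskians. For (b), we may increase $d$ so that $d\ge2\gamma$. The general member of the family is killed by a non-zero functional on first-order jets at each cusp. These functionals cut out a subspace of $R_d$ of codimension $\gamma$, which has the same cusps. Let $W'\supset W$ be its limit, and take $\widehat W=W'+t^{d+1}\C[[t]]$.

There are $\gamma(d+1-\gamma)$ pairs $(a,c)$ with $a$ a vanishing order of $W'$ and $c$ a gap. The number with $c<a$ is the weight of $W'$, which is at least $\gamma(d-\gamma)$ by (a). The number with $c>a$ is $\nu(S)$.
\end{proof}

\subsection{Moving cusps}

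\begin{proposition}\label{prop:two}
Fix words $\ba,\bb$, and finitely many sets $S_j$ with $\gamma_j\ge1$ gaps and $\nu_j:=\nu(S_j)\le\gamma_j$. Let $Y$ parametrize a flag with degree word $\ba$ and order word $\bb$, distinct points $x_j\in\C^*$, and subspaces $\widehat W_j\in\Omega_{S_j}$, such that $f(x_j+t)\in\widehat W_j$ for all $f\in F_N$ and all $j$. Then
\[
\dim Y\le\ell(\ba)-\ell(\bb)-(r-1)\sum_j\gamma_j.
\]
\end{proposition}

The proof expands an obstruction along the diagonal, as in the definition of the higher Petri maps of Arbarello--Cornalba \cite{ac}.

\begin{proof}
The scheme $Y$ lies in a smooth variety of dimension $\ell(\ba)-\ell(\bb)+\sum(1+\nu_j)$. It is the zero locus of a section of $\bigoplus_j\Hom(F_N,\C[[t]]/\widehat W_j)$, which has rank $N\sum\gamma_j$. Fix a point of $Y$, and let $K$ be the dual of the cokernel of the differential of this section. Since $1+\nu_j+\max(\nu_j-1,0)\le2\gamma_j$, it suffices to prove that
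\begin{equation}\label{eq:K}
\dim K\le\sum_j\max(\nu_j-1,0).
\end{equation}

\underline{Step 1: obstructions as rational functions.} Let $\widehat W_j^\perp\subset\C((t'))$ be the annihilator of $\widehat W_j$ under the residue pairing. It contains $\C[[t']]$, and the order of each of its non-zero elements has the form $-c-1$ with $c\in\Z-S_j$. An element of $K$ is a tuple of tensors
\[
\psi_j=\sum_if_i\otimes\tau_{ij},\qquad\tau_{ij}\in\widehat W_j^\perp\cap t'^{-1}\C[t'^{-1}],
\]
where the $f_i$ are a basis of $F_N$. Setting $t=z-x_j$ and $t'=w-x_j$, we regard $\psi_j$ as an element of $F_N\otimes\C(w)$. The tuple annihilates three kinds of tangent vectors.

First, we may move $\widehat W_j$ by the elementary operator $t^a\mapsto t^c$, for any $c\ge a$. Thus the coefficient of $t^at'^{-c-1}$ in $\psi_j$ is zero. In other words, every monomial of $\psi_j$ has total degree at least $0$ in $t,t'$.

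Second, we may move $x_j$. This gives
\begin{equation}\label{eq:move}
\Res_{w=x_j}\sum_if_i'(w)\,\tau_{ij}\,dw=0.
\end{equation}

Third, $\sum_j\psi_j$ defines a covector on $\Fl$ that is conormal to the intersection of the two Schubert cells. By transversality, it is uniquely of the form $\psi_\infty-\psi_0$, where $\psi_\infty$ and $\psi_0$ are conormal to the cells of $\ba$ and $\bb$, respectively. Covectors on $\Fl$ lie in $F_N\otimes R_d^\vee$. Write $w^{-c-1}$ for the basis vector of $R_d^\vee$ dual to $z^c$. The cells are orbits of the two triangular groups, so $\psi_0$ involves only monomials $z^aw^{-c-1}$ with $a>c$, and $\psi_\infty$ only those with $a<c$.

Now define
\[
\rho=\psi_0+\sum_j\psi_j\in F_N\otimes\C(w),\qquad\rho=\sum_{m\ge0}\rho_m(w)(z-w)^m.
\]
The function $\rho$ depends linearly on the element of $K$, and determines it by its polar parts. Its expansion at $w=0$ has only monomials of total degree at least $0$ in $z,w$. In its expansion at $w=\infty$, the terms $z^aw^{-c-1}$ with $c\le d$ form $\psi_\infty$, so only monomials of total degree at most $-2$ occur. It follows that $w^m\rho_m$ is regular at $0$ and vanishes at $\infty$. Hence \emph{if $\rho_m$ is non-zero, it has a pole at some $x_j$.}

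\underline{Step 2: counting polar terms.} Let $\chi_{j,l,m}(\rho)$ be the coefficient of $(w-x_j)^{l-m}$ in $\rho_m$. Consider the functionals
\begin{equation}\label{eq:functionals}
\chi_{j,l,m},\qquad l\ge0,\quad l<m\le l+h_{l+1}(S_j).
\end{equation}
For each $j$, there are $\nu_j$ of them. If $\nu_j>0$, then $h_1(S_j)>0$, so one of them is $\chi_{j,0,1}$, which vanishes on $K$ by \eqref{eq:move}. To prove \eqref{eq:K}, it remains to show that they cannot all vanish on a non-zero $\rho$.

Suppose that they do. Let $m_0$ be least with $\rho_{m_0}\ne0$, and let $x_j$ be a pole of $\rho_{m_0}$. Expand $\rho$ in $t,t'$ at $x_j$, and let $\sum_a\alpha_at^at'^{\,l-a}$ be the non-zero part of lowest total degree. We have $l\ge0$ by Step 1, and $l<m_0$ because of the pole.

This expansion lies in $\widehat W_j\otimes\widehat W_j^\perp$. Writing it in terms of elements with distinct orders in each factor, we see that $\alpha_a\ne0$ only if $a\in S_j$ and $a-l-1\notin S_j$. There are $l+1+h_{l+1}(S_j)$ such integers $a$: in each residue class modulo $l+1$, one enters $S_j$ once more often than one leaves it. On the other hand,
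\[
\sum_a\alpha_a\binom am=\chi_{j,l,m}(\rho)=0\qquad\text{for }0\le m\le l+h_{l+1}(S_j).
\]
For $m\le l$, this holds because $\rho_m=0$, and for $m>l$ it is the vanishing of \eqref{eq:functionals}. By the Vandermonde determinant, all $\alpha_a$ are zero, a contradiction.
\end{proof}

\subsection{Adding the secant}

The next proof is an affine form of Farkas's argument in \cite[\S2]{farkas}.

\begin{proposition}\label{prop:one}
Let $Z$ parametrize distinct points $x_1,\ldots,x_g\in\C$, arbitrary points $y_1,\ldots,y_k\in\C$, and a flag with degree word $\ba$, such that $\Pi=\prod_l(z-y_l)$ divides every element of $F_r$, and both $F_r/\Pi$ and $F_N$ have cusps at all $x_i$. Then
\[
\dim Z\le\ell(\ba)-(r-1)(g+k).
\]
\end{proposition}

\begin{proof}
Let $\overline Z$ be the closure of $Z$ in the product of $\C^{g+k}$ and the cell of $\ba$. The $\C^*$-action
\begin{equation}\label{eq:scale}
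\epsilon\cdot(x,y,f(z))=(\epsilon x,\epsilon y,f(z/\epsilon))
\end{equation}
preserves $Z$, and contracts this product to a single point as $\epsilon\to0$. Thus every component of $\overline Z$ meets $\{y=0\}$, and
\[
\dim Z\le k+\dim(\overline Z\cap\{y=0\}).
\]

Stratify $\overline Z\cap\{y=0\}$ by the order word $\bb$ and by the coincidences among $0,x_1,\ldots,x_g$. Consider a stratum on which exactly $m$ of the $x_i$ are zero. By Lemma \ref{lem:collide}(a), the series $F_r/z^k$ has weight at least $(r-1)m$ at $0$. Therefore,
\[
\ell(\bb)\ge\sum_{i\le r}b_i-\binom r2\ge rk+(r-1)m.
\]
Apply Lemma \ref{lem:collide}(b) to $F_N$ at each of the non-zero values of the $x_i$. By Proposition \ref{prop:two}, the stratum has dimension at most
\[
\ell(\ba)-\ell(\bb)-(r-1)(g-m)\le\ell(\ba)-rk-(r-1)g.\qedhere
\]
\end{proof}

\subsection{Adding the marked points}

We first replace the locus of Theorem \ref{thm:BN} by a projective one. Let $B\subset\mathrm{GL}_N$ be the stabilizer of the standard flag, and let $O\subset\prod_j\Gr(c_j,N)$ be the closure of the $B$-orbit of the tuple of coordinate subspaces with index sets $\{1,\ldots,c_j-1,\kappa_j\}$.

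For a smooth curve $C$ and $p\in C^n$, let $T(C,p)$ be the projective scheme parametrizing $L\in\Pic^d(C)$, $D\in\Sym^k(C)$, a flag $F_1\subset\cdots\subset F_N\subset H^0(L)$, and subspaces $F'_j\subset F_N$, subject to the following conditions.
\begin{enumerate}
\item[(i)] In a basis adapted to the flag, $(F'_j)_j$ lies in $O$. In particular, $F_{c_j-1}\subset F'_j$.
\item[(ii)] For $i\le r$, the space $F_i$ vanishes along $D+\sum_{j:\,c_j>i}p_j$.
\item[(iii)] For every $j$, the space $F'_j\subset H^0(L)$ vanishes at $p_j$.
\end{enumerate}
The $p_j$ are allowed to coincide. Put
\[
\Theta=\dim\Fl-rg-(r-1)k+\dim O-\sum_jc_j.
\]
For distinct $x_1,\ldots,x_g\in\P^1$, let $T_x(p)\subset T(\P^1,p)$ be the closed subset where $F_r\subset H^0(L(-D))$ and $F_N\subset H^0(L)$ have cusps at all $x_i$.

\begin{lemma}\label{lem:inner}
Fix $m\ge0$. Let $Z^{\mathrm{in}}$ parametrize $p\in\C^n$, $y\in\C^m$, a flag in $\Fl$, and subspaces $F'_j$, satisfying (i)--(iii) with $D=y_1+\cdots+y_m$. The locus in $Z^{\mathrm{in}}$ with degree word $\ba$ has dimension at most
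\[
\ell(\ba)-(r-1)m+\dim O-\sum_j(c_j-1).
\]
\end{lemma}

\begin{proof}
Add to the data a basis $f_1,\ldots,f_N$ adapted to the flag, with $f_i$ monic of degree $a_i$. This raises the dimension by $\#\{i<j:a_i<a_j\}$. Put $\widetilde f_N=f_N$, and for $i\le r$ use (ii) to write
\[
f_i=\widetilde f_i\cdot\prod_{l=1}^m(z-y_l)\prod_{j:\,c_j>i}(z-p_j).
\]
In this basis, the $F'_j$ define a point $o\in O$. The tuples $(y,\widetilde f_1,\ldots,\widetilde f_N,o)$ vary in a space of dimension
\[
m+\sum_ia_i-rm-\sum_j(c_j-1)+\dim O.
\]
It suffices to show that such a tuple leaves only finitely many choices for $p$.

By (iii), the point $p_j$ is a root of a non-trivial linear combination of the $f_i$ with $i\ge c_j$, whose coefficients are given by $o$. This polynomial is non-zero, as the $f_i$ have distinct degrees. It depends only on our tuple and on the $p_{j'}$ with $c_{j'}>c_j$. We conclude by descending induction on $c_j$.
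\end{proof}

\begin{proposition}\label{prop:cuspidal}
For general $(x,p)$, we have $\dim T_x(p)\le\Theta$.
\end{proposition}

\begin{proof}
Suppose that the general $T_x(p)$ has dimension $t\ge0$. Form the total space of the $T_x(p)$, for distinct $x_i$ and arbitrary $p_j$, and order the points $y_1,\ldots,y_k$ of $D$. By properness, it has an irreducible component $Z$ of dimension $g+n+t$ that surjects onto the space of all $(x,p)$.

Choose a point $\zeta_0\in Z$ at which all $p_j$ are zero and all $x_i$ are non-zero. After renumbering, $y_l=0$ at $\zeta_0$ exactly for $l\le m$. Replace $Z$ by the open neighborhood of $\zeta_0$ where the $p_j$ and $y_1,\ldots,y_m$ are different from $\infty$, and the $x_i$ and $y_{m+1},\ldots,y_k$ are different from $0$.

Let $Z^{\mathrm{out}}$ parametrize distinct points $x_i\in\P^1-\{0\}$, points $y_{m+1},\ldots,y_k\in\P^1-\{0\}$ with sum $D'$, and a flag such that $F_r$ vanishes along $D'$, and both $F_r\subset H^0(\cO(d)(-D'))$ and $F_N$ have cusps at all $x_i$. Multiplication by a polynomial preserves cusps, so forgetting data gives maps from $Z$ to $Z^{\mathrm{out}}$ and to $Z^{\mathrm{in}}$. Let $\C^*$ act on $Z^{\mathrm{in}}$ as in \eqref{eq:scale}, and let $\widetilde Z$ be the closure of the image of the injection
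\[
\C^*\times Z\to\C\times Z^{\mathrm{out}}\times Z^{\mathrm{in}},\qquad(\epsilon,\zeta)\mapsto(\epsilon,\ \zeta^{\mathrm{out}},\ \epsilon^{-1}\cdot\zeta^{\mathrm{in}}).
\]
The orbit of $\zeta_0^{\mathrm{in}}$ lies in the projective fiber of $Z^{\mathrm{in}}$ over $0\in\C^{n+m}$. Hence the fiber $\widetilde Z_0$ over $\epsilon=0$ is non-empty, and so has dimension $\dim Z$.

At a point of $\widetilde Z_0$, let $\bb$ be the order word of the outer flag, and $\ba$ the degree word of the inner flag. We claim that \eqref{eq:bruhat} holds. This is the compatibility inequality for limit linear series \cite[\S2]{eh_lls}. Indeed, approach the point along an arc. By the theory of elementary divisors, each $F_i$ has a basis whose elements $f(z)$ tend to a basis of the outer limit, and for which the $f(\epsilon z)$, suitably rescaled, tend to a basis of the inner limit. If the limit of $f(z)$ has order $b$ at $0$, then the rescaled limit of $f(\epsilon z)$ has degree at most $b$. The claim follows, and so $\ell(\ba)\le\ell(\bb)$.

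The change of coordinate $z\mapsto1/z$ turns $\bb$ into the degree word $(d-b_i)_i$, on which $\ell$ takes the value $\dim\Fl-\ell(\bb)$. By Proposition \ref{prop:one}, the locus in $Z^{\mathrm{out}}$ with order word $\bb$ therefore has dimension at most
\[
\dim\Fl-\ell(\bb)-(r-1)(g+k-m).
\]
Adding the bound of Lemma \ref{lem:inner} gives $g+n+t=\dim\widetilde Z_0\le g+n+\Theta$.
\end{proof}

\subsection{Degeneration}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
The locus in question maps to $T(C,p)$, by taking $F_i=\langle e_1,\ldots,e_i\rangle$ and $F'_j=F_{c_j-1}+\langle e_{\kappa_j}\rangle$. The non-empty fibers have dimension $\dim B-\dim O-1$, and
\[
\Theta+\dim B-\dim O-1=\vd-\sum_jc_j.
\]
It therefore suffices to show that $\dim T(C,p)\le\Theta$. Suppose that $T(C,p)$ has dimension $t\ge0$ for general $(C,p)$. Then it has dimension at least $t$ for every smooth pointed curve. We will show that $\dim T_x(p)\ge t$, so that Proposition \ref{prop:cuspidal} applies.

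For $\tau\in T(C,p)$, let $R(\tau)$ be the sum of $D$ and the ramification divisors of all of the $F_i$ and $F'_j$. The map $R$ to a symmetric power of $C$ is finite. Indeed, there are finitely many ways to split $R(\tau)$ into summands, and the divisor of $F_1$ determines $L$. For fixed $L$, the Wronski map is a base-point-free linear projection of a Grassmannian, and so is finite. The divisors containing a given point form an ample divisor on the symmetric power. Hence, for any distinct $o_1,\ldots,o_t\in C$, some $R(\tau)$ contains all of the $o_l$.

Now choose distinct points $x_i,p_j,o_l\in\P^1$, and attach an elliptic tail at each $x_i$. Smooth the resulting curve over a discrete valuation ring, extending the $p_j$ and $o_l$ to sections. After a base change, the generic fiber carries a point $\tau$ as above. Resolve the total space, and extend $L$ and $\cO(D)$ so that they have degree zero on all components of the special fiber other than our $\P^1$. Take the $\P^1$-aspects \cite[\S2]{eh_lls} of $1_D$ and of all of the linear series involved. Conditions (i)--(iii) are closed, so we obtain a point $\tau_0\in T(\P^1,p)$. Wronskians specialize to Wronskians, so $R(\tau_0)$ contains the $o_l$.

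A linear series of degree $e$ on an elliptic curve cannot have both vanishing orders $e-1$ and $e$ at one point. By the compatibility inequalities, the $\P^1$-aspect of any series thus has a cusp at each $x_i$. Applying this to $F_r\subset H^0(L(-D))$ and to $F_N$ gives $\tau_0\in T_x(p)$.

We have shown that the set of $(\tau_0,o_1,\ldots,o_t)$ with all $o_l\in R(\tau_0)$ dominates $(\P^1)^t$. It is finite over $T_x(p)$, so $\dim T_x(p)\ge t$.
\end{proof}

\section{Generic smoothness}\label{sec:smooth}

\subsection{Curves on K3 surfaces}

Let $g\ge2$, and let $S$ be a K3 surface with $\Pic(S)=\Z H$, where $H$ is ample and $H^2=2g-2$. We use the bundles of Lazarsfeld \cite{laz} and the symplectic form of Mukai \cite{mukai}. Lagrangian correspondences between moduli spaces of sheaves appear in the Brill-Noether theory of Markman \cite{markman}; ours also involves the Hilbert scheme $S^{[k]}$.

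Fix $a\ge2$ and $b\ge1$. Let $\cZ_{a,b}$ parametrize smooth curves $C\in|H|$ with a bpf ILS of degrees $(d,k)$ such that, with $M=L(-D)$, we have $V=H^0(M)$ of dimension $a$ and $W=H^0(L)$ of dimension $a+b$. It is an open subscheme of a relative space of ILS. Write $h=h^1(L)$ and $h'=h^1(M)=h+k-b$. The expected dimension of $\cZ_{a,b}$ is $g+\varrho_{a,b}$, where
\[
\varrho_{a,b}=g-(a+b)h+ab-(a-1)k.
\]

\begin{lemma}\label{lem:K3}
We have $\dim\cZ_{a,b}\le g+\varrho_{a,b}$, and $\cZ_{a,1}$ is generically smooth.
\end{lemma}

\begin{proof}
Let $\cF_M$ and $\cF_L$ be the kernels of $V\otimes\cO_S\to M$ and $W\otimes\cO_S\to L$. By \cite[\S1]{laz}, they are simple vector bundles with $c_1=-H$ and $H^0=H^1=0$, and
\[
\dim\Ext^1(\cF_M,\cF_M)=2(g-ah'),\qquad\dim\Ext^1(\cF_L,\cF_L)=2(g-(a+b)h),
\]
while $h^0(\cF_L^\vee)=a+b+h$. The snake lemma gives a resolution
\begin{equation}\label{eq:res}
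0\to\cF_M\xrightarrow{\ \iota\ }\cF_L\to(W/V)\otimes\cO_S\to\cO_D\to0.
\end{equation}

We will use the following fact, which is seen by taking determinants:
\begin{enumerate}
\item[($*$)] A subsheaf of a trivial bundle on $S$ with $c_1\cdot H\ge0$ agrees with a constant sub-bundle away from finitely many points.
\end{enumerate}
As $\cF_M$ and $\cF_L$ have no sections, the first Chern class of any non-zero subsheaf of either is a negative multiple of $H$. Hence both bundles are stable. It follows also that every non-zero map $\cF_M\to\cF_L$ is injective, and drops rank at only finitely many points. Let $\Psi$ be the map sending a point of $\cZ_{a,b}$ to $(\cF_M,\cF_L,D)$, in the product of two moduli spaces of stable bundles and $S^{[k]}$.

\underline{Step 1: the rank of $d\Psi$.} The tangent space to the target is the sum of the spaces $\Ext^1(\cF,\cF)$ for $\cF=\cF_M,\cF_L,\cO_D$. Each carries the non-degenerate form given by the Yoneda product followed by the trace. A tangent vector to $\cZ_{a,b}$ deforms the whole resolution \eqref{eq:res}, keeping its third term trivial. The trace on $\cO_D$ is computed on a locally free resolution, as the alternating sum of the traces on its terms \cite[\S10.1]{hl}. Hence a signed sum of the three forms vanishes on the image of $d\Psi$. At every point, we obtain
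\begin{equation}\label{eq:rank}
\rank d\Psi\le(g-ah')+(g-(a+b)h)+k=g+\varrho_{a,b}-ah.
\end{equation}

\underline{Step 2: finiteness.} Fix $(\cF_M,\cF_L,D)$. Consider the pairs consisting of $[\iota]\in\P\Hom(\cF_M,\cF_L)$ and a $b$-dimensional subspace $\Sigma\subset H^0(\cF_L^\vee)$, such that
\[
0\to\cF_M\xrightarrow{\ \iota\ }\cF_L\to\Sigma^\vee\otimes\cO_S\to0
\]
is exact away from $\Supp(D)$. We claim that only finitely many $[\iota]$ occur.

Otherwise, we get a smooth projective curve $B$ and a complex
\[
0\to\cF_M\boxtimes\cN^{-1}\to\cF_L\boxtimes\cO_B\to\cO_S\boxtimes\Sigma^\vee\to0
\]
on $S\times B$, whose general member is as above. Here $\deg\cN>0$, and $\Sigma$ is a sub-bundle of $H^0(\cF_L^\vee)\otimes\cO_B$. On \emph{every} fiber, the first map is non-zero, so it has full rank away from a finite set. The second map has non-zero kernel, so its image has $c_1\cdot H\ge0$. This image lies in no proper constant sub-bundle, so by ($*$) the second map is surjective away from a finite set.

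The locus where the complex is not exact is thus finite over $B$, with general fiber contained in $\Supp(D)$. Its image in $S$ is therefore finite. Choose a smooth curve $C_0\in|H|$ avoiding this image. On $C_0\times B$, the complex is exact, but $\mathrm{ch}_2$ of its three terms has degrees $(2g-2)\deg\cN$, $0$, and $0$. This contradiction proves the claim.

\underline{Step 3: the fibers of $\Psi$.} A point of $\cZ_{a,b}$ is recovered from $\iota$ and the subspace $W^\vee\subset H^0(\cF_L^\vee)$, by taking cokernels. This subspace contains $\Sigma=\Hom(\mathrm{coker}\,\iota,\cO_S)=(W/V)^\vee$. For given $\iota$, it therefore varies in a Grassmannian of dimension $ah$. The same description applies to first-order deformations. By Step 2, the fibers of $\Psi$ have dimension at most $ah$, and \eqref{eq:rank} gives the first assertion.

Now let $b=1$. By the Hilbert--Burch theorem, the cokernel of every non-zero $\iota':\cF_M\to\cF_L$ is the ideal of a subscheme $D'$ of length $k$. The resulting morphism
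\begin{equation}\label{eq:hilb}
\P\Hom(\cF_M,\cF_L)\to S^{[k]}
\end{equation}
is finite by Step 2, so it is generically unramified.

Start with a point of $\cZ_{a,1}$ lying on just one component $\cZ'$. For its bundles $\cF_M,\cF_L$, the pairs $([\iota'],W'^\vee)$ with $W'^\vee\supset\Hom(\mathrm{coker}\,\iota',\cO_S)$ form an irreducible variety. For pairs near the given one, the cokernel of $\cF_L\to W'\otimes\cO_S$ is a line bundle $L'$ on a smooth curve in $|H|$. By the snake lemma, the cokernel of the induced map $\cF_M\to V'\otimes\cO_S$ is $L'(-D')$. These pairs thus define points of $\cZ'$. At a general one, \eqref{eq:hilb} is unramified, so $\dim\ker d\Psi\le ah$. By \eqref{eq:rank}, the tangent space to $\cZ_{a,1}$ there has dimension at most $g+\varrho_{a,1}\le\dim\cZ'$.
\end{proof}

\subsection{General curves}

\begin{proposition}\label{prop:smooth}
If $C$ is general and $X=\Bl_q(\P^r)$, then $\cM^\circ$ is generically smooth.
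\end{proposition}

\begin{proof}
For $f\in\cM^\circ$, we have an exact sequence
\[
0\to L(D)\to f^*T_X\to(\pr\circ f)^*T_{\P^{r-1}}\to0.
\]
If $C$ satisfies the Petri condition, then the last term has no $H^1$. In that case, $f$ is unobstructed whenever $h^1(L)=0$. This settles $g\le1$.

Let $g\ge2$, and let $\varrho$ be the expected dimension \eqref{eq:expG} of $G$. Let $G^{\mathrm{bad}}\subset G$ be the closed set where the tangent space has dimension greater than $\varrho$. Since $\cM^\circ$ is smooth over $G$, it suffices to show that $\dim G^{\mathrm{bad}}<\varrho$. By properness, this condition is open in moduli. We may thus take $C$ to be a general member of $|H|$, which satisfies the Petri condition by \cite{laz}.

We first consider the bpf locus of $G$. If $k=0$, then $G$ is a projective bundle over $G^r_d(C)$, so it is smooth of dimension $\varrho$. If $k>0$, stratify the bpf locus by $a=h^0(M)\ge r$ and $b=h^0(L)-a\ge1$. Count the choices of $V$ and $W$ inside the complete series. By Lemma \ref{lem:K3}, a stratum has dimension at most
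\[
\varrho_{a,b}+r(a-r)+(a+b-r-1)=\varrho-(a-r)h'-(b-1)h.
\]
Strata with $h=0$ are unobstructed, so they do not meet $G^{\mathrm{bad}}$. If $h>0$, then also $h'>0$, and the dimension is less than $\varrho$ unless $(a,b)=(r,1)$. This last stratum is the general fiber of $\cZ_{r,1}\to|H|$, which is generically smooth by Lemma \ref{lem:K3}. Thus, in each class, the bpf locus has dimension at most $\varrho$, and meets $G^{\mathrm{bad}}$ in dimension less than $\varrho$.

Finally, any other ILS becomes bpf after a sequence of the operations of \S\ref{sec:ils}. The operation (T1) lowers $\varrho$ by $r-1\ge1$, and can be undone in finitely many ways. The operation (T2) lowers $\varrho$ by $2$, and can be undone in a one-parameter family of ways. Hence the complement of the bpf locus has dimension less than $\varrho$.
\end{proof}

\section{Transversality for $\Bl_q(\P^r)$}\label{sec:trans}

\subsection{The boundary of the graph}

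Let $(C,p_1,\ldots,p_n)$ be general. Over a small open set $U\subset G$, we have $\wtQ|_U=U\times\wtPhi$, and evaluation at $p_j$ gives a map $U\to\A$. Pulling back the variety $\Gamma$ of \S\ref{sec:graph} defines a closed subset $\Gamma_j\subset\wtQ\times X$, which is independent of the trivializations. Put
\[
\mathbf\Gamma=\Gamma_1\times_{\wtQ}\cdots\times_{\wtQ}\Gamma_n\subset\wtQ\times X^n.
\]
Over $\cM^\circ$, this is the graph of $f\mapsto(f(p_1),\ldots,f(p_n))$.

\begin{proposition}\label{prop:boundary}
The part of $\mathbf\Gamma$ lying over $\wtQ-\cM^\circ$ has dimension less than $\vd$.
\end{proposition}

\begin{proof}
Fix integers $c_j\ge0$, and let $Z\subset\wtQ-\cM^\circ$ be the set over which each $\Gamma_j$ has fiber dimension $c_j$. We must show that $Z$ has codimension greater than $\sum c_j$ in $\wtQ$.

\underline{Case 1: points outside $Q^\nd$.} Codimension is preserved by pulling back along
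\[
U\times P\times\wtPhi\to U\times\wtPhi,\qquad(\underline W,\alpha,\gamma)\mapsto(\underline W,\alpha\gamma).
\]
Fix $\gamma\in\wtPhi-\Phi^\nd$, and let $e_\bullet$ be the basis given by Proposition \ref{prop:fiber}. Then $\alpha e_\bullet$ has the same property with respect to $\alpha\gamma$. The map $(\underline W,\alpha)\mapsto(\underline W,\alpha e_\bullet)$ identifies $U\times P$ with $Q^\nd|_U$. Under this identification, every point of the pre-image of $Z$ has type $(c_j,\kappa_j)$ at $p_j$ for some $\kappa_j$, whenever $c_j\ge1$. There are finitely many possible types. By Theorem \ref{thm:BN}, the pre-image of $Z$ thus has codimension at least $\sum c_j$ in $U\times P\times\{\gamma\}$. As $\gamma$ ranges over a proper closed subset of $\wtPhi$, the inequality for $Z$ is strict.

\underline{Case 2: points of $Q^\nd$.} If the ILS has no base-point at $p_j$, then $c_j=0$. If this is so for all $j$, then we are done, because $\cM^\circ$ is dense. At a base-point $p_j$, there are three possibilities.
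\begin{itemize}
\item All of $u_1,\ldots,u_{r+1}$ vanish. Then $u$ has type $(r+1,r+1)$, while $c_j\le r$.
\item The sections $u_1,\ldots,u_r$ vanish, but $u_{r+1}$ does not. Then $u$ has type $(r,r)$. The fiber of $\Gamma_j$ lies in $E$, so $c_j\le r-1$.
\item The sections $u_0,u_{r+1}$ vanish, but not all of $u_1,\ldots,u_r$ do. The fiber of $\Gamma_j$ lies in a fiber of $\pr$, so $c_j\le1$. Applying (T2) at $p_j$ is injective, lowers $\vd$ by $2$, and preserves the types at the other points.
\end{itemize}
Twist at all points of the third kind, and apply Theorem \ref{thm:BN} in the resulting class at the points of the first two kinds. Each base-point $p_j$ then contributes at least $c_j+1$ to the codimension.
\end{proof}

\subsection{Incidence loci}

\begin{proof}[Proof of Theorem \ref{thm:true}]
Put $m=\sum_j\codim\Lambda_j$. Take the pre-image of $\Lambda_j$ in $\A^\circ\times\Phi^\nd$, and form its closure in the smooth variety $\A\times\wtPhi$. It is pure of codimension $\codim\Lambda_j$. Let $J_j\subset\wtQ$ be its pre-image under evaluation at $p_j$. Then $J_j$ contains $\Inc(p_j,\Lambda_j)$, and the two agree on $\cM^\circ$. Locally, $J=\bigcap_jJ_j$ is the pre-image of a subvariety of pure codimension $m$ under a map to a smooth variety. Hence every component of $J$ has dimension at least $\vd-m$.

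Let $\cU\subset\cM^\circ$ be the set of smooth points $f$ such that $f(p_j)\notin E$ for all $j$. It is dense, by Proposition \ref{prop:smooth} and the generality of the $p_j$. By Proposition \ref{prop:boundary}, the part $\mathbf\Gamma'$ of $\mathbf\Gamma$ lying over $\wtQ-\cU$ has dimension less than $\vd$.

The group $\Aut(X)$ acts transitively on $E$ and on $X-E$. As no $\Lambda_j$ lies in $E$, the product $\prod_j\Lambda_j$ meets each $\Aut(X)^n$-orbit in $X^n$ in codimension at least $m$. Applying Kleiman's theorem \cite{kleiman} on each orbit, we get
\[
\dim\Bigl(\mathbf\Gamma'\cap\bigl(\wtQ\times\textstyle\prod_j\Lambda_j\bigr)\Bigr)<\vd-m.
\]
The image of this set in $\wtQ$ contains $J-\cU$. Thus $J\cap\cU$ is dense in $J$, and consequently $J=\bigcap_j\Inc(p_j,\Lambda_j)$ as sets. On $\cU$, the intersection is the pre-image of a general translate under a map from a smooth variety to $(X-E)^n$. By Kleiman's theorem again, it is generically smooth and pure of codimension $m$.

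Finally, suppose that the $\Lambda_j$ are points, that $\vd=rn$, and that $n\ge r+1$. Every map through these points is non-degenerate. The intersection therefore consists exactly of the maps counted by $\Tev^X_{g,n,\beta}$, each of which is a reduced point in the smooth locus of $\wtQ$.
\end{proof}

\section{Excess intersections for $s\ge1$}\label{sec:false}

In this section, $a=r-s\ge2$ and $b=s+1\ge2$, and $\Delta=p_1+\cdots+p_n$. We assume that $d-k\ge2g-1$ and $d\ge\max(2g,g+r)$, as holds in both parts of Theorem \ref{thm:false}. We again write $M=L(-D)$.

\subsection{Where the blow-ups do not help}

Let $\overline\cA\to\Pic^{d-k}(C)$ be the projective bundle of non-zero tuples $[u_1:\cdots:u_a]$ of sections of $M$. Let $\cA\subset\overline\cA$ be the open set of non-degenerate maps $\varphi:C\to\P^{a-1}$, and let $Q^+_\cA$ and $\wtQ_\cA$ be its pre-images. Let $\P\to\cA\times\Sym^k(C)$ be the projective bundle of tuples $(u_0,u_{a+1},\ldots,u_{a+b})$, with $u_0\in\langle1_D\rangle$ and $u_{a+j}\in H^0(M(D))$. Forgetting $W$ gives a proper map
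\[
\pi:\wtQ_\cA\to\P,
\]
which is an isomorphism over the open set $\P^\nd$ where $e_1,\ldots,e_{r+1}$ are independent.

For general $x_i\in X$, let $Y_i\subset\P$ be defined by the equations expressing $f(p_i)=x_i$, namely
\begin{equation}\label{eq:inc}
\varphi(p_i)=\pr(x_i),\qquad u_{a+j}(p_i)=\alpha_{ij}\,u_0(p_i)u_1(p_i)\quad(1\le j\le b).
\end{equation}
Here the $\alpha_{ij}\in\C$ are affine coordinates of $x_i$. The first equation defines a smooth subvariety $\cA_i\subset\cA$ of codimension $a-1$, and the $\cA_i$ meet transversely by Kleiman's theorem.

\begin{lemma}\label{lem:total}
The space $\wtQ_\cA$ is smooth. On its open subset where $p_i\notin\Supp(D)$, the scheme $\pi^{-1}(Y_i)$ is smooth of codimension $r$, and equals $\Inc(p_i,x_i)$.
\end{lemma}

\begin{proof}
The triples $(\varphi,D,W)$ form a Grassmann bundle over $\cA\times\Sym^k(C)$. Locally on it, split $W=V\oplus W/V$, and write $(u_{a+1},\ldots,u_{a+b})=(v,\phi)$, where $v\in V^b$ and $\phi$ is a $b\times b$ matrix. The fiber of $Q^+_\cA$ has homogeneous coordinates $(\lambda,v,\phi)$, and the bi-rank is $(a,a+\rank\phi)$. On the punctured affine cone, the blow-ups therefore only replace the space of matrices $\phi$ by its iterated blow-up along the rank loci, which is smooth \cite{vainsencher}.

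Over $\cA_i$, and where $p_i\notin\Supp(D)$, the map $V\to L|_{p_i}$ is surjective. The last $b$ equations of \eqref{eq:inc} then express $b$ of the coordinates of $v$ in terms of $\lambda$ and $\phi$. Hence $\pi^{-1}(Y_i)$ is smooth of codimension $r$ there, and $\lambda\det\phi\ne0$ on a dense subset of it. For any $\varphi$ and $D$, a general $W$ is base-point-free, so $\cM^\circ$ is dense in it as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(a)]
Consider the following locus in $Q^+_\cA$. The map $\varphi$ lies in all $\cA_i$, the divisor $D$ is disjoint from $\Delta$, we have $u_0=0$, and $u_{a+1},\ldots,u_{a+b}$ are all multiples of one section $w\in H^0(L(-\Delta))$ not in $V$. This locus is non-empty, as $d-k\ge2g+n+r$. It satisfies \eqref{eq:inc} for all $i$, so by Lemma \ref{lem:total} its pre-image lies in $\bigcap_i\Inc(p_i,x_i)$.

Put $m=h^0(L)$, so that $\vd=\dim\cA+k+bm$. Choosing in turn $\varphi$, $D$, $[w]$, $W\supset V+\langle w\rangle$, and the multiples of $w$, we find that the locus has dimension
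\[
(\dim\cA-(a-1)n)+k+(m-n-1)+(b-1)(m-a-b)+(b-1).
\]
This equals $\vd-rn+s(n-r)-1$, which exceeds $\vd-rn$ for $n\ge r+2$.
\end{proof}

\subsection{The Tevelev degree in genus 2}

We now take
\[
g=2,\qquad k=b,\qquad e:=d-k=(a-1)(b+1),\qquad n=d=r+(a-1)b.
\]
Then $\vd=rn$ and $n\ge r+2$, and $\dim\overline\cA=ae-(a-1)=(a-1)n$. The next lemma is a case of the large degree count of Farkas--Lian \cite{fl}; we include the argument.

\begin{lemma}\label{lem:base}
The conditions that $(u_1,\ldots,u_a)(p_i)$ lie on the line $\pr(x_i)$, for all $i$, cut out $a^2$ reduced points of $\overline\cA$. All of them lie in $\cA$, and none has $M\cong K_C^{-1}(\Delta)$.
\end{lemma}

\begin{proof}
Suppose that a solution has base-points at exactly $m$ of the $p_i$. Removing all base-points gives a map of degree $e'\le e-m$ through $n-m\ge e'+2$ general points. Its image spans a linear space of dimension at most $e'$, which can contain these points only if it is all of $\P^{a-1}$. The map is thus non-degenerate, and the Brill-Noether theorem gives $ae'-(a-1)\ge(a-1)(n-m)$. Equivalently, $a(e-e')\le(a-1)m$. As $m\le e-e'$, we get $e'=e$, so the solution lies in $\cA$.

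The solutions thus form a general fiber of $\cA\to(\P^{a-1})^n$. They are reduced, and avoid any proper closed subset fixed in advance. The bundle with fibers $H^0(M)$, suitably normalized, has Chern class $\exp(-\theta)$ \cite[Chapter VII]{acgh}. The number of solutions is therefore $\int_{\Pic^e(C)}\exp(a\theta)=a^2$.
\end{proof}

\begin{proposition}\label{prop:tev}
We have $\Tev^X_{2,n,\beta}=a^2\binom{b+2}2$.
\end{proposition}

\begin{proof}
The maps to be counted lie in $\cM^\circ$, which is smooth of dimension $rn$. They are therefore finite in number and reduced. Fix one of the $a^2$ maps $\varphi$ of Lemma \ref{lem:base}. A lift of $\varphi$ through the $x_i$ consists of a divisor $D$ of degree $b$ disjoint from $\Delta$, and $b$ sections of $M(D)$ with no common zero on $D$. The sections must take prescribed values $c_1,\ldots,c_b\in M|_\Delta$. These values are general, because the $\alpha_{ij}$ are.

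Let $U=H^0(K_C\otimes M^{-1}(\Delta))$. It is a base-point-free series of degree $b+2\ge4$, with $\dim U=b+1$. The map $M|_\Delta\to H^1(M(-\Delta))=U^\vee$ is surjective, so the common kernel of $c_1,\ldots,c_b$ is spanned by a general element $\tau\in U$. By Serre duality, $c_j$ extends to a section of $M(D)$ if and only if it annihilates $U(-D)$. This space is non-zero by Riemann--Roch. Hence all $c_j$ extend if and only if $U(-D)=\langle\tau\rangle$.

The divisor of $\tau$ is reduced and disjoint from $\Delta$. By Lemma \ref{lem:base}, we have $\dim|M^{-1}(\Delta)|=b-2$. The members of $\P(U)$ containing a canonical divisor thus form a family of dimension at most $b-1$, and the divisor of $\tau$ is not among them. It follows that $U(-D)=\langle\tau\rangle$ for each of its $\binom{b+2}2$ subdivisors $D$ of degree $b$.

For such a $D$, we have $h^0(M(D-\Delta))=0$, so the extensions are unique. They have no common zero at any $y\in\Supp(D)$, since the $c_j$ would otherwise annihilate the two-dimensional space $U(-D+y)$.
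\end{proof}

\subsection{The integral in genus 2}

By Lemma \ref{lem:base}, the intersection $\bigcap_i\Inc(p_i,x_i)$ lies in the smooth variety $\wtQ_\cA$, and $\bigcap_iY_i$ is proper. All products below are refined products, supported on the intersections of the supports of the factors \cite[Chapter 8]{fulton}.

\begin{lemma}\label{lem:push}
We have $\int_{\wtQ}\prod_i[\Inc(p_i,x_i)]=\int_\P\prod_i[Y_i]$.
\end{lemma}

\begin{proof}
Let $I\subset\{1,\ldots,n\}$ with $1\le|I|\le b$, and put $\Delta_I=\sum_{i\in I}p_i$ and $Y_I=\bigcap_{i\in I}Y_i$. Since $\deg L(-\Delta_I)\ge3$, the map $H^0(L)\to L|_{\Delta_I}$ is surjective. Hence $Y_I$ is a projective bundle over $\bigcap_{i\in I}\cA_i\times\Sym^b(C)$, and is smooth of codimension $r|I|$.

We claim that $\P^\nd$ is dense in $Y_I$. Suppose that $D$ is disjoint from $\Delta_I$. The points $\pr(x_i)$ are in linearly general position, so the image of $H^0(L(-\Delta_I))$ in $H^0(L)/V$ has dimension $d-1-\max(a,|I|)\ge b$. Adding general elements of $H^0(L(-\Delta_I))$ to the $u_{a+j}$ therefore makes them independent modulo $V$. Also $u_0\ne0$ generically, by the surjectivity above. This proves the claim.

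Taking $I=\{i\}$ and using Lemma \ref{lem:total}, we see that $\pi^{-1}(Y_i)$ agrees with $\Inc(p_i,x_i)$ over $\P^\nd$, as well as where $p_i\notin\Supp(D)$. We may thus write
\[
[\Inc(p_i,x_i)]=\pi^*[Y_i]-R_i,
\]
where $R_i$ is a class of codimension $r$ supported on $\pi^{-1}(Y_i-\P^\nd)\cap\{p_i\in\Supp(D)\}$.

If $|I|>b$, then $\prod_{i\in I}R_i=0$, because $D$ has degree $b$. If $1\le|I|\le b$, then $\pi_*\prod_{i\in I}R_i$ is a class of dimension $\dim Y_I$ supported on $Y_I-\P^\nd$, so it is zero. Expanding the product and applying the projection formula gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(b)]
The $\cA_i$ meet transversely in $a^2$ points. Over each of them, the fiber of $\P$ is the projective bundle $\P(\cO(-\eta)\oplus\cE^{\oplus b})$ over $\Sym^b(C)$, of dimension $bn$. Here $\cE$ is the bundle with fibers $H^0(M(D))$, formed using a universal line bundle that is trivial along a point $p\in C$, and $\eta$ is the class of the locus of $D$ containing $p$. With this normalization, $\cO(-\eta)$ is the line spanned by $1_D$, and $c(\cE)=\exp(-\theta)$.

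Each of the remaining $bn$ equations \eqref{eq:inc} is a section of a line bundle numerically equivalent to $\cO(1)$. In genus 2, Poincar\'e's formula \cite{acgh} gives $\eta^b=1$ and $\eta^{b-1}\theta=\eta^{b-2}\theta^2=2$, while $\theta^3=0$. By Lemma \ref{lem:push},
\[
\int_{\wtQ}[\Inc(p,x)]^n=a^2\int_{\Sym^b(C)}\frac{\exp(b\theta)}{1-\eta}=a^2(1+2b+b^2)=a^2(b+1)^2.
\]
By Proposition \ref{prop:tev}, this exceeds $\Tev^X_{2,n,\beta}$ by $a^2\binom{b+1}2$.
\end{proof}

\end{document}
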